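\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\pair}[2]{\langle #1 \,|\, #2 \rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
\textbf{\LARGE A short proof of the range theorem for generalized Riesz
projections on rigged Hilbert spaces}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
The main theorem of Chiba's spectral theory on a rigged Hilbert space
$X\subset\cH\subset X'$ identifies the range of a generalized Riesz projection of
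finite rank with the generalized eigenspace of a resonance pole. A short proof is
given. The operator product that defines the eigenspace is shown to telescope, after
which each of the two inclusions follows by taking a residue. One regularity
condition is needed, which is used in the original proof but is missing from the
original statement. Examples show that the statement is false without it.

\section{Introduction}

Solutions of a linear evolution equation may decay exponentially in a weak sense even
when the spectrum of the generator lies on the imaginary axis. The rates are given by
resonance poles. These can be introduced by deforming the operator \cite{HS}, or by
continuing its resolvent between suitable function spaces \cite{DZ}. In the second
approach, the space of resonant states is often just defined as the range of the
residue.

Chiba \cite{Chi} built an abstract theory in which this space is defined by an
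eigen-equation instead. For $T=H+K$ with $H$ selfadjoint, he continues
$(\lambda-H)^{-1}$ across the real axis to an operator $A(\lambda):X\to X'$ and puts
\[
\cR_\lambda=A(\lambda)\,(id-K^\times A(\lambda))^{-1},\qquad
\Pi_0=\frac1{2\pi\ii}\oint\cR_\lambda\,d\lambda ,
\]
where the contour encircles an isolated generalized eigenvalue $\lambda_0$. The
generalized eigenspace $V_0$ is the union of the kernels of certain products
$B^{(m)}\cdots B^{(1)}$. His main theorem \cite[Thm.~3.16]{Chi} asserts that
$\Pi_0X=V_0$ whenever $\Pi_0X$ is finite dimensional. The theory has been carried over
to Schr\"odinger operators \cite{Chi2} and to delay equations \cite{Shu}. The theorem
is restated in \cite{Chi2} with a reference to the original proof, which is the only
one we know. Since two generalized resolvents cannot be composed, that proof extracts
a family of identities between Laurent coefficients, substitutes a different vector
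into each, adds the results and regroups them repeatedly.

Our purpose is to remove this computation. The product $B^{(m)}\cdots B^{(1)}$
telescopes, and so $V_0$ consists of the residues of $A(\lambda)f(\lambda)$, where $f$
runs over the $X$-valued polynomials in $(\lambda_0-\lambda)^{-1}$ for which
$g=(id-K^\times A)f$ has no pole. Both inclusions are then read off from the single
identity $Af=\cR g$.

The statement needs a correction. Under the assumptions (X1) to (X8) listed in
\cite{Chi}, \emph{it is false}: in Sec.~4.1 we give examples in which the operators
$B^{(k)}$ cannot even be applied to all of $\Pi_0X$. The original proof treats
$K^\times A(\lambda)\psi$ and $K^\times\cR_\lambda\psi$ as holomorphic functions with
values in $X$. We record this as the assumption (X9) and prove the theorem under it,
with no other restriction on $X$, $K$, the position of $\lambda_0$ or the order of
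the pole. In Sec.~4.2 we show that (X9) is only a boundedness condition, and verify
it for the Kuramoto model.

The functions $f$ are, up to a power of $\lambda_0-\lambda$, the root functions of
Keldysh \cite{Kel} and Gohberg and Sigal \cite{GS}. The idea of describing the
principal part of an inverse by them is theirs. For ordinary eigenvalues, a
correspondence between Jordan chains of $T$ and of $id-K(\lambda-H)^{-1}$ is given in
\cite{BEG}. We use no theorem from these works, and no result of \cite{Chi}.
Lemmas~\ref{lem:A} and \ref{lem:pole} are in substance Chiba's and are reproved here.
The simplification lies in Lemma~\ref{lem:chain} and in the proof of
Theorem~\ref{thm:main}.

We write $\ii=\sqrt{-1}$ and $z=\lambda_0-\lambda$, and $\mathsf{D}(S)$ for the domain
of $S$. Sums and products of operators have their natural domains.

\section{Riesz projections on a Hilbert space}

This section only motivates the argument. Let $\lambda_0\notin\sigma(H)$ be an
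isolated eigenvalue of $T=H+K$, with $K$ bounded, and suppose that
$(\lambda_0-T)^mv=0$. Then $u=\sum_{k=1}^m z^{-k}(\lambda_0-T)^{k-1}v$ equals
$-(\lambda-T)^{-1}v$, and integration gives $v=\Pi_0v$. For a resonance this
reasoning fails, because $v$ lies outside the domain of the continued resolvent.

Consider instead $f=Ku$. The function $g=f-K(\lambda-H)^{-1}f$ equals
$-K(\lambda-H)^{-1}v$, so it is regular at $\lambda_0$. Moreover, $v$ is the
coefficient of $z^{-1}$ in
\[
(\lambda-H)^{-1}f=(\lambda-T)^{-1}g .
\]
In this identity the resolvents act only on vectors in the range of $K$. That is why
it survives analytic continuation.

\section{Riesz projections on a Gelfand triplet}

\subsection{Rigged Hilbert spaces}

Let $\cH$ be a complex Hilbert space, with inner product linear in the first
variable. Let $H$ be selfadjoint, $K$ densely defined, and $T=H+K$. Denote the
spectral measures of $H$ by $\sigma_{\psi,\phi}$, so that
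$((\lambda-H)^{-1}\psi,\phi)=\int(\lambda-\omega)^{-1}d\sigma_{\psi,\phi}(\omega)$.
Fix an open interval $I$ and a simply connected domain $\Omega$ of the upper half
plane bordering on $I$, so that
$\hat\Omega=\Omega\cup I\cup\{\mathrm{Im}\,\lambda<0\}$ is a domain. Following
\cite{Chi}, we take a Hausdorff locally convex space $X$ with these properties.

\medskip\noindent
\textbf{(X1)} $X$ is a dense subspace of $\cH$.\\
\textbf{(X2)} The inclusion $X\to\cH$ is continuous.\\
\textbf{(X3)} $X$ is quasi-complete and barreled.\\
\textbf{(X4)} For $\psi,\phi\in X$, the measure $\sigma_{\psi,\phi}$ has a density
$q[\psi,\phi]$ on $I$, which continues holomorphically to $\Omega\cup I$.\\
\textbf{(X5)} For $\lambda\in\Omega\cup I$, the form $q[\,\cdot\,,\cdot\,](\lambda)$
is separately continuous on $X\times X$.\\
\textbf{(X6)} $HY\subset X$ for some dense subspace $Y$ of $X$.\\
\textbf{(X7)} $K$ is $H$-bounded, and $K^*Y\subset X$.

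\medskip
Let $X'$ be the space of continuous anti-linear functionals on $X$, with the pairing
$\pair{\mu}{\phi}$ and the weak dual topology. We identify $\psi\in\cH$ with
$(\psi,\cdot\,)\in X'$; thus our $X$ stands for both $X(\Omega)$ and $iX(\Omega)$ of
\cite{Chi}. For $\mu,\nu\in X'$, the relation $K^\times\mu=\nu$ means that
$\pair{\nu}{y}=\pair{\mu}{K^*y}$ for all $y\in Y$. The operator $H^\times$ is defined
likewise, and $T^\times=H^\times+K^\times$.

An $X'$-valued function $u$ is called holomorphic if every $\pair{u}{\phi}$ is
holomorphic. For an $X$-valued function, holomorphy refers to the topology of $X$.
Linear maps $S(\lambda):X\to X'$ form a \emph{holomorphic family} if each is
continuous and each $S(\lambda)\psi$ is holomorphic. Fix a disc
$D\subset\hat\Omega$ centered at $\lambda_0$ and put $D^*=D\setminus\{\lambda_0\}$.
For a holomorphic function on $D^*$, let $[\,\cdot\,]_n$ denote the Laurent
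coefficient of $z^n$. The following routine rules are checked in the Appendix.

\begin{lemma}\label{lem:rules}
Let $u$ be an $X'$-valued holomorphic function, $F$ an $X$-valued holomorphic
function and $S$ a holomorphic family, all on $D^*$.\\
(i) $[u]_n\in X'$, $[F]_n\in X$, and $[S]_n:X\to X'$ is continuous.\\
(ii) $SF$ is holomorphic, and $[SF]_n=\sum_j[S]_{n-j}[F]_j$.\\
(iii) If $K^\times u$ is defined and holomorphic, then $[K^\times u]_n=K^\times[u]_n$.
The same holds for $H^\times$.
\end{lemma}

\subsection{The operator $A(\lambda)$}

For $\psi,\phi\in X$, put
\begin{equation}\label{eq:A}
\pair{A(\lambda)\psi}{\phi}=
\begin{cases}
((\lambda-H)^{-1}\psi,\phi) & (\mathrm{Im}\,\lambda<0),\\
((\lambda-H)^{-1}\psi,\phi)+2\pi\ii\,q[\psi,\phi](\lambda) & (\lambda\in\Omega),
\end{cases}
\end{equation}
and on $I$ take the limit from below.

\begin{lemma}\label{lem:A}
$A(\lambda)$ is a holomorphic family on $\hat\Omega$. For $\psi\in X$ and $y\in Y$,
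\begin{equation}\label{eq:Ainv}
(\lambda-H^\times)A(\lambda)\psi=\psi,\qquad A(\lambda)(\lambda-H)y=y .
\end{equation}
\end{lemma}

\begin{proof}
Holomorphy of \eqref{eq:A} off $I$ is clear. Take a small disc centered on $I$. In
the integral $\int(\lambda-\omega)^{-1}d\sigma_{\psi,\phi}$, replace the real diameter
of this disc by its upper semicircle, carrying $q[\psi,\phi](\omega)d\omega$. The
result is holomorphic in the disc, and agrees with \eqref{eq:A} on both half discs by
Cauchy's formula. Separate continuity in $\psi,\phi$ follows from (X2) and (X5) off
$I$, and then on $I$ from the Banach--Steinhaus theorem. Finally, the identities
$\pair{A(\lambda)\psi}{(\bar\lambda-H)y}=(\psi,y)$ and
$\pair{A(\lambda)(\lambda-H)y}{\phi}=(y,\phi)$ hold in the lower half plane. Their
sides are holomorphic, so they hold on $\hat\Omega$.
\end{proof}

The last assumption of \cite{Chi} can now be stated.

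\medskip\noindent
\textbf{(X8)} For every $\lambda\in\hat\Omega$, the operator
$C(\lambda):=K^\times A(\lambda)$ maps $X$ into $X$.

\medskip
Let $A^{(k)}:X\to X'$ be the value at $\lambda_0$ of the continuation of
$(\lambda-H)^{-k}$. Equivalently, $A(\lambda)=\sum_{k\ge1}z^{k-1}A^{(k)}$. Put
$L=\lambda_0-H^\times$. The first identity in \eqref{eq:Ainv} reads $LA=zA+id$, so
Lemma~\ref{lem:rules}(iii) gives
\begin{equation}\label{eq:LA}
LA^{(k+1)}=A^{(k)}\qquad(k\ge1).
\end{equation}

\subsection{Generalized eigenspaces}

\begin{definition}[\cite{Chi}]
The point $\lambda_0$ is a \emph{generalized eigenvalue} if $id-C(\lambda_0)$ is not
injective on $X$. Its \emph{generalized eigenspace} is
\[
V_0=\bigcup_{m\ge1}\mathrm{Ker}\,B^{(m)}\cdots B^{(1)},\qquad
B^{(k)}=id-A^{(k)}K^\times L^{k-1}.
\]
\end{definition}

Since $A^{(k)}$ is defined on $X$, the domain of $B^{(k)}$ consists of those
$\mu\in X'$ for which $K^\times L^{k-1}\mu$ exists and lies in $X$. This is spelled
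out in \cite[Sec.~2]{Chi2}.

We call $f=\sum_{k=1}^m z^{-k}f_k$, with $f_k\in X$, a \emph{chain} if
\begin{equation}\label{eq:chain}
f_k=K^\times[Af]_{-k}\qquad(1\le k\le m).
\end{equation}

\begin{lemma}\label{lem:chain}
$V_0=\{\,[Af]_{-1}\mid f\text{ is a chain}\,\}$.
\end{lemma}

\begin{proof}
For arbitrary $f_1,\dots,f_m\in X$, put $\xi_k=\sum_{j=k}^mA^{(j)}f_j$. Then
$\xi_1=[Af]_{-1}$ and $\xi_{m+1}=0$. By \eqref{eq:LA},
\[
L^{k-1}\xi_k=\sum_{j=k}^mA^{(j-k+1)}f_j=[Af]_{-k}.
\]
Thus $f$ is a chain if and only if $f_k=K^\times L^{k-1}\xi_k$ for $1\le k\le m$. In
that case $B^{(k)}\xi_k=\xi_k-A^{(k)}f_k=\xi_{k+1}$, so $B^{(m)}\cdots B^{(1)}\xi_1=0$.

Conversely, suppose that $B^{(m)}\cdots B^{(1)}\mu=0$. Put $\eta_1=\mu$,
$\eta_{k+1}=B^{(k)}\eta_k$ and $f_k=K^\times L^{k-1}\eta_k$. Here $f_k\in X$ because
$\eta_k\in\mathsf{D}(B^{(k)})$. From $\eta_k-\eta_{k+1}=A^{(k)}f_k$ and $\eta_{m+1}=0$
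we get $\eta_k=\xi_k$. Hence $f$ is a chain and $\mu=[Af]_{-1}$.
\end{proof}

\subsection{Generalized resolvents}

The \emph{generalized resolvent} is $\cR_\lambda=A(\lambda)(id-C(\lambda))^{-1}$. A
point belongs to the \emph{generalized resolvent set} $\hat\varrho(T)$ if, on some
neighborhood of it, $\cR_\lambda$ is a densely defined continuous operator from $X$ to
$X'$, and its continuous extension is bounded in $\lambda$ at each $\psi\in X$.

From now on, $\lambda_0$ is an isolated generalized eigenvalue, and $D$ is so small
that $D^*\subset\hat\varrho(T)$. The regularity condition announced in the
Introduction is the following.

\medskip\noindent
\textbf{(X9)} For $\lambda\in D^*$, the operator $id-C(\lambda)$ maps $X$ onto $X$.
For each $\psi\in X$, both $C(\lambda)\psi$ and
$F_\psi(\lambda):=(id-C(\lambda))^{-1}\psi$ are $X$-valued holomorphic functions on
$D^*$.

\medskip
Since $\cR_\lambda\psi=A(\lambda)F_\psi(\lambda)$, Lemma~\ref{lem:rules}(ii) shows that
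$\cR_\lambda$ is a holomorphic family on $D^*$. Put $E_n=[\cR]_n$. For $\psi\in X$ and
$y\in Y$ we have $T^\times y\in X$ and
\begin{equation}\label{eq:R}
K^\times\cR_\lambda\psi=F_\psi(\lambda)-\psi,\qquad
(\lambda-T^\times)\cR_\lambda\psi=\psi,\qquad
\cR_\lambda(\lambda-T^\times)y=y .
\end{equation}
Indeed, the first identity is $CF_\psi=F_\psi-\psi$. The second follows by subtracting
it from $(\lambda-H^\times)\cR_\lambda\psi=F_\psi(\lambda)$. For the third, put
$\chi=(\lambda-H)y\in X$. Then $A(\lambda)\chi=y$ by \eqref{eq:Ainv}, so
$K^\times y=C(\lambda)\chi\in X$ and $(\lambda-T^\times)y=(id-C(\lambda))\chi$. Now
apply $\cR_\lambda$.

\begin{lemma}\label{lem:pole}
If $W=E_{-1}X$ is finite dimensional, then $E_{-k}X\subset W$ for all $k\ge1$, and
$E_{-k}=0$ for $k>\dim W$.
\end{lemma}

\begin{proof}
Put $N=\lambda_0-T^\times$, so that $\lambda-T^\times=N-z$. The coefficients of
$z^{-k}$ in the last two identities of \eqref{eq:R} give
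\[
E_{-k-1}\psi=NE_{-k}\psi,\qquad E_{-k-1}y=E_{-k}Ny\qquad(k\ge1).
\]
If $E_{-k}X\subset W$, the second relation gives $E_{-k-1}Y\subset W$. As $Y$ is
dense, $E_{-k-1}$ is continuous and $W$ is closed, we get $E_{-k-1}X\subset W$. This
proves the first claim by induction.

By the first relation, $N$ maps $W$ into $W$ and $E_{-k}=N^{k-1}E_{-1}$. Suppose that
$w=E_{-1}\psi\ne0$ satisfies $Nw=cw$. Then the principal part of $\cR_\lambda\psi$ is
$\sum_{k\ge1}c^{k-1}z^{-k}w$. It converges for arbitrarily small $z\neq0$, so $c=0$.
Hence $N$ is nilpotent on $W$, and the second claim follows.
\end{proof}

\subsection{Generalized projections}

The \emph{generalized Riesz projection} is the weak integral
\[
\Pi_0\psi=\frac1{2\pi\ii}\int_{\gamma_0}\cR_\lambda\psi\,d\lambda=-E_{-1}\psi ,
\]
where $\gamma_0\subset D^*$ is a circle around $\lambda_0$. We come to the main
theorem.

\begin{theorem}\label{thm:main}
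Assume (X1) to (X9). If $\Pi_0X$ is finite dimensional, then $\Pi_0X=V_0$.
\end{theorem}

\begin{proof}
Let $\psi\in X$, and let $f$ be the principal part of $F_\psi$. By \eqref{eq:R}, its
coefficients are $f_k=K^\times E_{-k}\psi$, and by Lemma~\ref{lem:pole} only finitely
many are nonzero. Since $A$ is regular at $\lambda_0$,
\[
E_{-k}\psi=[AF_\psi]_{-k}=[Af]_{-k}\qquad(k\ge1).
\]
Thus $f$ is a chain, and $E_{-1}\psi=[Af]_{-1}\in V_0$ by Lemma~\ref{lem:chain}.

Conversely, let $\mu\in V_0$, and write $\mu=[Af]_{-1}$ with a chain $f$. The function
$g=f-K^\times Af$ is $X$-valued and holomorphic on $D^*$ by (X9). It has no principal
part, by \eqref{eq:chain} and Lemma~\ref{lem:rules}(iii). Since $Af=\cR g$,
\[
\mu=[\cR g]_{-1}=\sum_{j\ge0}E_{-1-j}[g]_j .
\]
By Lemma~\ref{lem:pole}, this is a finite sum of elements of $\Pi_0X$.
\end{proof}

\noindent\textbf{Remark.} If $Y=X$, the inclusions $E_{-k}X\subset\Pi_0X$ need no
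density argument. The same proof then gives $\Pi_0X=V_0$ at every pole of
$\cR_\lambda$, whether or not $\Pi_0$ has finite rank.

\section{Examples and an application}

Nothing in this section is needed for the proof above. It explains the role of (X9).

In \cite{Chi}, the holomorphy of $C(\lambda)\psi$ is asserted in the proof of
Thm.~3.12 by an appeal to Montel's theorem, which presupposes a local bound. The rest
of (X9) enters the proof of Thm.~3.16. There the identity
$(id-A(\lambda)K^\times)\cR_\lambda=A(\lambda)$ is used on all of $X$, which forces
$id-C(\lambda)$ to be onto. Then $A(\lambda)$ is applied term by term to the Laurent
series of $K^\times\cR_\lambda\psi=F_\psi-\psi$, which treats it as a series in $X$.

\subsection{Counterexamples without (X9)}

Let $\lambda_0=2$, $D=\{|\lambda-2|<1\}$ and $I=(1,3)$, and let $\Omega$ be the upper
half of $D$. Let $K_1$ be a bounded operator on a Hilbert space $\cH_1$ whose spectrum
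in $D$ is the algebraically simple eigenvalue $2$, with eigenvector $v$. Let
$X_1\subset\cH_1$ satisfy (X1) to (X3) and $K_1X_1\subset X_1$, and let $Y_1$ be dense
in $X_1$ with $K_1^*Y_1\subset X_1$. Suppose that
\begin{equation}\label{eq:bad}
(\lambda-K_1)X_1\text{ is dense in }X_1\text{ for }\lambda\in D^*,
\qquad\text{but}\qquad v\notin X_1 .
\end{equation}
Put $\cH=\cH_1\oplus\mathbf{C}$, $X=X_1\oplus\mathbf{C}$, $Y=Y_1\oplus\mathbf{C}$,
$H=0$ and $K=K_1\oplus2$.

Then $q=0$, $A(\lambda)=\lambda^{-1}$ and $C(\lambda)=\lambda^{-1}K$, so (X1) to (X8)
hold. On $D^*$, the operator $\cR_\lambda$ is the ordinary resolvent
$(\lambda-K)^{-1}$ restricted to a dense subspace of $X$. Hence
$D^*\subset\hat\varrho(T)$. Also $C(2)$ fixes $(0,1)$, so $2$ is an isolated
generalized eigenvalue. The operator $\Pi_0$ is the restriction of the ordinary Riesz
projection, and therefore $\Pi_0X=\mathbf{C}v\oplus\mathbf{C}$ is two dimensional. On
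the other hand, $A^{(k)}=2^{-k}$ preserves $X$, so $V_0\subset X$ by
Lemma~\ref{lem:chain}, which does not use (X9). Thus $\Pi_0X\ne V_0$.

Here are two ways to satisfy \eqref{eq:bad}.

\begin{example}
Let $\nu$ be Lebesgue measure on $[0,1]$ plus a unit mass at $2$. Let $K_1$ be
multiplication by $x$ on $\cH_1=L^2(\nu)$, so that $v$ is the indicator function of
$\{2\}$. Let $X_1=Y_1$ consist of the rational functions without poles on
$[0,1]\cup\{2\}$. Give it the finest locally convex topology, which is complete and
barreled. For $\lambda\in D^*$, the operator $\lambda-K_1$ is bijective on $X_1$. But
$v\notin X_1$, since a rational function vanishing on $[0,1]$ is zero. In this example
all of (X9) holds except the holomorphy of $F_\psi$ in $X$.
\end{example}

\begin{example}
Let $\cH_1=\ell^2$ and $K_1(x_0,x_1,\dots)=(2x_0,x_0,x_1,\dots)$, so that
$v=(2^{-n})_{n\ge0}$. Put $w_0=1$, and $w_n=4^{\,n-2^j}$ for $2^j\le n<2^{j+1}$. Let
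$X_1$ be the Hilbert space with norm $\|(w_nx_n)\|_{\ell^2}$, and $Y_1$ the finite
sequences. Since $w_{n+1}\le4w_n$, we have $K_1X_1\subset X_1$. A continuous
functional $\sum u_nx_n$ that annihilates $(\lambda-K_1)X_1$ has
$u_n=(\lambda-2)\lambda^{n-1}u_0$ for $n\ge1$ and $(u_n/w_n)\in\ell^2$. As $w_{2^j}=1$
and $|\lambda|>1$, it vanishes when $\lambda\in D^*$. Finally, $v\notin X_1$ because
$w_n2^{-n}=1/2$ for $n=2^{j+1}-1$. So ``onto'' in (X9) cannot be weakened to ``dense
range'', even if $X$ is a Hilbert space.
\end{example}

The holomorphy of $C(\lambda)\psi$ does not follow from (X1) to (X8) either. Keep $I$
and $\Omega$, let $H$ be multiplication by $x$ on $L^2[0,1]$, and let $K=id$. Take for
$X=Y$ the rational functions without poles on $[0,1]$, with the finest locally convex
topology. The vectors $C(\lambda)1=(\lambda-x)^{-1}$ are linearly independent, whereas
bounded sets of $X$ are finite dimensional. So $C(\lambda)1$ is not locally bounded.
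We have not determined whether this part of (X9) can be dropped from
Theorem~\ref{thm:main} when the rest is kept.

\subsection{Verification of (X9) and the Kuramoto model}

The definition of $\hat\varrho(T)$ asks for a local bound in $X'$. Condition (X9) just
asks for such bounds in $X$. To show this we use a theorem of Grosse-Erdmann
\cite{GE} (see also \cite[Sec.~6]{Kru}): a locally bounded function from an open
subset of $\mathbf{C}$ to a quasi-complete Hausdorff locally convex space is
holomorphic, provided that its composition with each member of a separating space of
continuous linear functionals is holomorphic.

\begin{proposition}\label{prop:bdd}
In (X9), ``holomorphic'' may be replaced by ``locally bounded''.
\end{proposition}

\begin{proof}
The functionals $(\,\cdot\,,y)$, $y\in Y$, separate the points of $X$, and
$(C(\lambda)\psi,y)=\pair{A(\lambda)\psi}{K^*y}$ is holomorphic. Hence
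$C(\lambda)\psi$ is holomorphic. Next we argue as in \cite[Thm.~3.12]{Chi}. With
$\chi=F_\psi(\lambda)$,
\[
\cR_{\lambda'}\psi-\cR_\lambda\psi
=(A(\lambda')-A(\lambda))\chi+\cR_{\lambda'}(C(\lambda')-C(\lambda))\chi .
\]
For $\lambda'$ near $\lambda\in\hat\varrho(T)$, the operators $\cR_{\lambda'}$ are
equicontinuous by the Banach--Steinhaus theorem. The identity therefore shows first
that $\cR_\lambda\psi$ is continuous for every $\psi$, and then, on division by
$\lambda'-\lambda$, that it is holomorphic. Thus
$(F_\psi(\lambda),y)=(\psi,y)+\pair{\cR_\lambda\psi}{K^*y}$ is holomorphic, and
Grosse-Erdmann's theorem applies to $F_\psi$.
\end{proof}

For instance, let $X$ be a Banach space and let the $C(\lambda)$ be compact, with
locally bounded norms. Then $C$ is holomorphic as above, and the Fredholm alternative
and the Neumann series give (X9).

For the linearized Kuramoto model \cite[Sec.~4]{Chi}, one has
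$K=\kappa\,(\,\cdot\,,e)e$, where $\kappa$ is a constant and $e\in X$ is the constant
function $1$. Put $d(\lambda)=1-\kappa\pair{A(\lambda)e}{e}$. Its zeros are the
generalized eigenvalues, and
\[
C(\lambda)\psi=\kappa\pair{A(\lambda)\psi}{e}\,e,\qquad
F_\psi(\lambda)=\psi+d(\lambda)^{-1}C(\lambda)\psi .
\]
Hence (X9) holds. If $\lambda_0$ is a zero of $d$ of order $m$, the second formula
shows that $\Pi_0$ has rank at most $m$. The chains are the linear combinations of
$z^{-1}e,\dots,z^{-m}e$. Theorem~\ref{thm:main} and Lemma~\ref{lem:chain} give
\[
\Pi_0X=V_0=\mathrm{span}\{A^{(1)}e,\dots,A^{(m)}e\}.
\]

\appendix
\section{Laurent series of vector valued functions}

We prove Lemma~\ref{lem:rules}. Let $\Gamma\subset D^*$ be compact and $\phi\in X$.
The continuous functionals $u(\lambda)$ and $\pair{S(\lambda)\,\cdot}{\phi}$,
$\lambda\in\Gamma$, are pointwise bounded on $X$. Since $X$ is barreled, they are
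equicontinuous \cite[Thm.~33.1]{Tre}. Cauchy's formula for the coefficients now gives
the claims about $u$ and $S$ in (i).

Since $X$ is quasi-complete, the Cauchy integrals of $F$ exist in $X$. As in the
scalar case, $F=\sum_jz^j[F]_j$ uniformly on $\Gamma$ in every continuous seminorm. By
equicontinuity,
\[
\pair{S(\lambda)F(\lambda)}{\phi}=\sum_jz^j\pair{S(\lambda)[F]_j}{\phi}
\]
uniformly on $\Gamma$. So the left side is holomorphic, and termwise integration gives
(ii). For (iii), compare the Laurent coefficients of the scalar functions
$\pair{K^\times u}{y}=\pair{u}{K^*y}$ for $y\in Y$, and likewise for $H^\times$.
\hfill$\blacksquare$

\end{document}
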